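\documentclass[aps,twocolumn,prd,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Birkhoff Theorem and Matter up to the Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Birkhoff's theorem is known to survive, locally and at first order, the
addition of matter of small density. We prove a nonlinear and global version
in which the density is unrestricted. Suppose that a spherically symmetric
spacetime obeys the dominant energy condition, and that its Misner--Sharp mass
stays between $M$ and $(1+\eps)M$ in a region that can exchange signals with
the sphere $r=4M$. Then its metric agrees there with a Schwarzschild metric to
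relative accuracy $C\eps\log(1/\eps)$. The constant is absolute, so the
estimate holds for every matter model, for all time, out to infinity and down
to the horizon. The logarithm cannot be removed. The result fails behind the
horizon, and it fails under the weak and strong energy conditions alone. We
also show that near-equality in the Penrose inequality on one slice gives the
same control of the exterior spacetime to its future.
\end{abstract}
\maketitle

\section{Birkhoff's Theorem}

Birkhoff's theorem says that a spherically symmetric vacuum region is locally
a piece of the Schwarzschild solution, and so has a symmetry that was not
assumed \cite{HE}. This is why one metric describes the field outside a
spherical body, however the body moves. No actual star or black hole sits in a
vacuum, so the use of the theorem depends on its stability when matter is added.

Goswami and Ellis \cite{GE2} studied this question, after treating small
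departures from spherical symmetry in \cite{GE1}; see also \cite{EG,NGD}.
Working to first order about the static exterior, they concluded that the
spacetime has an almost Killing vector and is almost Schwarzschild. They assume
that the matter variables and their radial gradients are small at every point
of a bounded range of radii. They give no bound on the error in the metric, and
they do not treat the horizon.

The closest rigorous results concern a single slice whose total mass exceeds
the mass $M$ of its apparent horizon by at most $\eps M$. For time-symmetric
spherical data, Lee and Sormani \cite{LS} proved Lipschitz closeness, with
error $O(\sqrt\eps)$, to a Schwarzschild slice with a cylinder of uncontrolled
length attached. For general spherical data with bounded null expansions,
Schaal \cite{Sch} proved closeness in intrinsic flat and $L^2$ senses, away
from the boundary and without a rate. Related results are in \cite{BKS,Dong}.
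None of these controls the spacetime that evolves from the slice. Theorems that
do, such as \cite{DRod,DHRT}, rely on one particular system of field equations.
For general matter, the monotonicity of the mass gives well-known red-shift
bounds \cite{Chr,Hay,Daf}, but these lose all force where $r-2M$ is of order
$\eps M$.

Here we show that the dominant energy condition and a small exterior mass are
enough, uniformly in time and all the way to the horizon. The error is of order
$\eps\log(1/\eps)$, and this order is optimal. The new ingredient is a
spacetime integral bound for the matter near the horizon
(Proposition~\ref{prop}). We assume no equation of state and no pointwise bound
on the matter.

\section{Birkhoff Theorem in double null form}

We first recall the exact theorem, in a form whose proof can be perturbed.
We take $G=c=1$, and all metrics are smooth.

\subsection{Double null formalism}

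A spherically symmetric metric can be written as
\be
g=-\Omega^2\,du\,dv+r^2d\sigma^2, \label{metric}
\ee
where $d\sigma^2$ is the unit sphere metric and $u,v$ increase to the future.
Lines of constant $u$ are outgoing rays, and lines of constant $v$ are ingoing
rays. Subscripts on scalars denote derivatives. We define the rescaled null
expansions $P,Q$ and the Misner--Sharp mass $m$ \cite{MS} by
\be
P=-\frac{4r_u}{\Omega^2},\quad Q=\frac{4r_v}{\Omega^2},\quad
f\equiv1-\frac{2m}{r}=\frac{\Omega^2PQ}{4}. \label{PQ}
\ee
Where $f\neq0$ we have $r_u=-f/Q$ and $r_v=f/P$. Under a change of coordinates
$\tilde u(u),\tilde v(v)$,
\be
\Omega^2\to\frac{\Omega^2}{\tilde u'\tilde v'},\qquad
P\to P\tilde v',\qquad Q\to Q\tilde u'. \label{gauge}
\ee
For a rectangle $\Pi=[u_1,u_2]\times[v_1,v_2]$ we write
\[
[F]_\Pi=\iint_\Pi F_{uv}\,du\,dv ,
\]
which is the alternating sum of the values of $F$ at the four corners. We call
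$(u_1,v_2)$ the outer corner and $(u_2,v_1)$ the inner corner.

\subsection{Field equations}

Let $p_\perp$ be the tangential pressure. The Einstein equations are
\cite{Hay,Daf,DRen}
\begin{align}
P_u&=16\pi r\Omega^{-2}T_{uu},\quad Q_v=-16\pi r\Omega^{-2}T_{vv},\label{ray}\\
r_{uv}&=-\frac{m\Omega^2}{2r^2}+4\pi rT_{uv},\label{ruv}\\
(\log\Omega^2)_{uv}&=\frac{m\Omega^2}{r^3}-8\pi T_{uv}-4\pi\Omega^2p_\perp .
\label{Ouv}
\end{align}
They imply
\be
\begin{aligned}
-2m_u&=4\pi r^2PT_{uv}+\tfrac14r\Omega^2QP_u,\\
2m_v&=4\pi r^2QT_{uv}-\tfrac14r\Omega^2PQ_v .
\end{aligned}\label{mass}
\ee
For a constant $\ell$ put $W_\ell=\ell\log(\Omega^2r)+r$. Then
(\ref{PQ}), (\ref{ruv}) and (\ref{Ouv}) give
\be
\begin{aligned}
(W_\ell)_{uv}={}&\frac{(\ell-2m)\Omega^2}{4r^2}+4\pi(r-\ell)T_{uv}\\
&-4\pi\ell\,\Omega^2p_\perp .
\end{aligned}\label{W}
\ee

From now on the reference mass $M>0$ fixes the unit of length, $2M=1$. We set
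\be
y=r-1,\qquad Y=ye^r,\qquad Z=\tfrac14\Omega^2re^r .
\ee
Thus $\log(4Z)=W_1$, and
\be
Y_u=-ZP,\quad Y_v=ZQ,\quad ZPQ=(r-2m)e^r. \label{YZ}
\ee
By (\ref{gauge}), the measure $(\log Z)_{uv}\,du\,dv$ does not depend on the
null coordinates.

\subsection{Vacuum spacetimes and Birkhoff Theorem}

Consider a vacuum region with $2m=1$, outside the horizon. By (\ref{W}) we have
$(\log Z)_{uv}=0$, so there are null coordinates $U,V$ in which $Z=1$. By
(\ref{ray}), $P=P(V)$ and $Q=Q(U)$. Equation (\ref{YZ}) then gives $Y=PQ$,
$P'=1$ and $Q'=-1$. After shifting the origin,
\be
Z=1,\quad Y=-UV,\quad P=V,\quad Q=-U. \label{Kruskal}
\ee
This is Kruskal's form of the Schwarzschild metric. It is regular for $UV<1$.
In the exterior, the substitution
\be
U=-e^{1-u/2},\qquad V=e^{1+v/2} \label{static}
\ee
gives $\Omega^2=f_0(r)\equiv1-1/r$ and $P=Q=2$. The tortoise coordinate is
$r_*(r)\equiv\log Y=2+(v-u)/2$, and the extra Killing vector is
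$\partial_u+\partial_v$.

\section{Almost Vacuum spacetimes}

The proof above has two parts: $Z$ can be made equal to one, and $Y$ is then
determined. We show that both parts remain approximately true when the total
amount of matter is small.

\subsection{Matter}

Our only hypothesis on the matter is
\begin{itemize}
\item[(H)] the dominant energy condition holds, and
$M\le m\le(1+\eps)M$.
\end{itemize}
The energy condition gives $T_{uu},T_{vv},T_{uv}\ge0$. It also bounds
$|p_\perp|$ by the energy density seen by any radial observer. Minimising that
density over radial boosts, we get
\be
\Omega^2|p_\perp|\le2T_{uv}+2\sqrt{T_{uu}T_{vv}} . \label{dec}
\ee

For comparison, the density condition of \cite{GE2} has the form
$4\pi r^3\rho\le\eps_1M$ for $r_1\le r\le r_2$. It limits the mass between
those radii to $\eps_1M\log(r_2/r_1)$. Hypothesis (H) retains only a limit on
the mass. It therefore allows thin shells and pulses of any density.

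Throughout, $0<\eps\le\eps_0$ for a small absolute constant $\eps_0$, and
\be
\eta=\eps\log(1/\eps).
\ee
The constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute.

\subsection{Domains}

Let $\Gamma$ be a timelike curve in the $(u,v)$ plane, that is, a spherical
world tube. It may have finite or infinite length. We may label the rays so
that $\Gamma$ lies on the diagonal $u=v$. A region $D\supset\Gamma$ is
\emph{visible from} $\Gamma$ if, with each point $(u,v)$, it contains the solid
triangle with vertices $(u,v)$, $(u,u)$ and $(v,v)$, and the last two lie on
$\Gamma$. So every event of $D$ can send a radial signal to $\Gamma$ and
receive one from it.

One example is the whole of $J^+(\Gamma)\cap J^-(\Gamma)$ outside a black hole.
Another is the part of that set outside a pulsating or collapsing star.

We always take $\Gamma$ in $r\ge4M=2$. Then (H) implies
\be
P>0,\quad Q>0\qquad\text{on }D, \label{signs}
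\ee
after interchanging $u$ and $v$ if necessary. Indeed $f>0$ wherever $r\ge2$,
which gives (\ref{signs}) on $\Gamma$. On the inner side $u>v$, equation
(\ref{ray}) shows that $P$ and $Q$ only grow as we leave $\Gamma$ along ingoing
and outgoing rays respectively. On the outer side, $r$ increases along each
outgoing ray while $Q>0$, so $f$ stays positive and neither $P$ nor $Q$ can
vanish. In particular $r>2m\ge1$ on $D$.

Let $g$ and $g_0$ have the form (\ref{metric}) in the same coordinates. We say
that they are \emph{$\delta$-close} if everywhere
\be
|\log(\Omega/\Omega_0)|\le\delta,\qquad|\log(r/r_0)|\le\delta . \label{close}
\ee
This does not depend on the null coordinates or on a choice of observer. Every
radial observer, however fast, finds that proper times, radial lengths and
transverse lengths in the two metrics agree to within a factor $e^{\pm\delta}$.

\subsection{Equations}

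In this subsection (H) and (\ref{signs}) are assumed. By (\ref{mass}), $m$
increases outward along both families of rays. The first two lemmas are
versions of the standard estimates in \cite{Chr,Daf}.

\begin{lemma}\label{red}
Let $X=P$ on an ingoing null segment, or $X=Q$ on an outgoing one. Let ``in''
and ``out'' denote the ends with smaller and larger $r$. Then
\be
1-\frac{\eps}{y_{\rm in}}\le\frac{X_{\rm out}}{X_{\rm in}}\le1 .
\ee
\end{lemma}

\pf The upper bound is (\ref{ray}). For the lower bound we may assume
$y_{\rm in}>\eps$. By (\ref{PQ}) and (\ref{mass}),
\[
|d\log X|\le\frac{2|dm|}{r-2m}\le\frac{2|dm|}{r_{\rm in}-2m}.
\]
Since $m$ is monotone and $1\le2m\le1+\eps$, the integral is at most
$\log[y_{\rm in}/(y_{\rm in}-\eps)]$. \done

\begin{lemma}\label{far}
Suppose that $r\ge R\ge2$ and $P,Q=2e^{O(\delta)}$ on a region, where
$\eps/R\le\delta\le1$. Let $g_0$ be the Schwarzschild metric with
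$r_*(r_0)=(v-u)/2+{\rm const}$. Suppose that each point can be reached from a
point where $r_0=r$ by a path in the region with $dv\ge0\ge du$. Then $g$ and
$g_0$ are $O(\delta)$-close.
\end{lemma}

\pf We have $f=f_0(r)e^{O(\delta)}$. Along the path, therefore,
\[
dr_*(r)=\frac{f}{f_0}\Big(\frac{dv}{P}-\frac{du}{Q}\Big)
=e^{O(\delta)}\,dr_*(r_0).
\]
Let $r_1$ be the initial radius and put $S(r)=r_*(r)-r_*(r_1)$. Then
$S(r)=e^{O(\delta)}S(r_0)$. Since $1\le S'\le2$, we have
$d\log S/d\log r\ge1/2$, and so $r=e^{O(\delta)}r_0$. Finally
$\Omega^2=4f/(PQ)=e^{O(\delta)}f_0(r_0)$. \done

Lemma~\ref{red} gives no lower bound when $y\le\eps$. There $P$ and $Q$ can
change by arbitrarily large factors. The next estimate shows that $Z$ is
nevertheless under control.

\begin{proposition}\label{prop}
Let $\Pi$ be a rectangle with $r=2$ at its outer corner. Then, however large
$\Pi$ is,
\be
\iint_\Pi|(\log Z)_{uv}|\,du\,dv\lesssim\eta . \label{key}
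\ee
\end{proposition}

\pf By (\ref{gauge}) we can choose $u,v$ so that $Z=1$ on the two edges through
the outer corner, and $P=Q$ at that corner. Put the corner at the origin and
write $a=u$, $b=-v$. Then $\Pi=[0,a_1]\times[0,b_1]$, and both $a$ and $b$
increase inward. We have $1<r\le2$, $P_a\ge0$, $Q_b\ge0$, and by (\ref{YZ})
$P(0,0)=Q(0,0)\asymp1$. Let
\[
\alpha=a_1-a,\qquad\beta=b_1-b
\]
be the distances to the two inner edges. We first prove (\ref{key}) under the
extra assumption
\be
\tfrac12\le Z\le2\qquad\text{on }\Pi. \label{boot}
\ee
Then $\Omega^2\asymp1$, $Y\asymp y$ and $PQ\asymp r-2m$.

\smallskip\noindent{\it Step 1: lengths.}
Since $P$ increases with $a$ and $Y>0$, equation (\ref{YZ}) gives
\be
\alpha P\le\int_a^{a_1}P\,da\lesssim y,\qquad\text{and likewise}\quad
\beta Q\lesssim y. \label{length}
\ee
At the origin this shows that $a_1,b_1\lesssim1$. Where $y\ge2\eps$ we have
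$y\le2(r-2m)\lesssim PQ$, and hence $\alpha\lesssim Q$ and $\beta\lesssim P$.

\smallskip\noindent{\it Step 2: fluxes.}
On every line of constant $b$, and of constant $a$, respectively,
\begin{align}
\int_0^{a_1}\big[PT_{uv}+(Q+\alpha)P_a\big]\,da&\lesssim\eps,\label{fa}\\
\int_0^{b_1}\big[QT_{uv}+(P+\beta)Q_b\big]\,db&\lesssim\eps.\label{fb}
\end{align}
Apart from the terms $\alpha P_a$ and $\beta Q_b$, this is (\ref{mass})
together with (H). On the part of the line where $y\ge2\eps$ we have
$\alpha P_a\lesssim QP_a$ by Step 1. On the remaining part $[a_*,a_1]$,
integration by parts and (\ref{length}) give
\[
\int_{a_*}^{a_1}\alpha P_a\,da\le\int_{a_*}^{a_1}P\,da\lesssim\eps .
\]
The term $\beta Q_b$ is treated in the same way.

\smallskip\noindent{\it Step 3: the integral of $T_{uv}$.}
Let $[0,b_*]$ be the range of $b$ in which $y(0,b)\ge2\eps$. In this range
Lemma~\ref{red} gives $Q(0,b)\asymp1$. Hence $|\partial_by(0,b)|\asymp1$ and
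$P(a,b)\ge P(0,b)\gtrsim y(0,b)$. By (\ref{fa}),
\[
\int_0^{b_*}\!\!\int_0^{a_1}T_{uv}\,da\,db
\lesssim\eps\int_{2\eps}^1\frac{dy}{y}\lesssim\eta .
\]
The rest of $\Pi$, if there is any, is a strip on which $0<y\le2\eps$. Its
width is $O(\eps)$, by (\ref{length}) at $(0,b_*)$. Integrate (\ref{ruv}) over
the strip. The term $r_{uv}$ gives an alternating sum of four values of $y$,
and the term $m\Omega^2/2r^2$ is bounded. Both contributions are $O(\eps)$.
Therefore
\be
\iint_\Pi T_{uv}\,da\,db\lesssim\eta . \label{Tuv}
\ee

\smallskip\noindent{\it Step 4: the integral of $\sqrt{T_{uu}T_{vv}}$.}
By (\ref{ray}) this integral is comparable to
$J=\iint\sqrt{P_aQ_b}\,da\,db$. With the weight
$w=\alpha+\sqrt{\eps\alpha}$, the Cauchy--Schwarz inequality gives
$J^2\le J_1J_2$, where
\[
J_1=\iint\frac{(P+\beta)Q_b}{w}\,da\,db,\quad
J_2=\iint\frac{wP_a}{P+\beta}\,da\,db .
\]
By (\ref{fb}),
\[
J_1\lesssim\eps\int_0^{a_1}\frac{d\alpha}{w}
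=2\eps\log\big(1+\sqrt{a_1/\eps}\,\big)\lesssim\eta .
\]
To estimate $J_2$, fix $b<b_1$ and put
\[
\Lambda(a)=\log\frac{P(a,b)+\beta}{P(0,b)+\beta},\qquad
\Lambda_a=\frac{P_a}{P+\beta}.
\]
By (\ref{fa}), $\alpha\,[P(a,b)-P(0,b)]\le C_1\eps$ for an absolute constant
$C_1$. So $\Lambda\le\log(1+C_1\eps/\alpha\beta)$. Integrating by parts,
\begin{align*}
\int_0^{a_1}\sqrt\alpha\,\Lambda_a\,da
&\le\int_0^\infty\log\Big(1+\frac{C_1\eps}{\alpha\beta}\Big)
\frac{d\alpha}{2\sqrt\alpha}\\
&=\pi\sqrt{C_1\eps/\beta}.
\end{align*}
Since $\alpha\lesssim\sqrt\alpha$, the integral $\int\alpha\Lambda_a\,da$ is
also $O(\sqrt{\eps/\beta})$. By (\ref{fa}) it is $O(\eps/\beta)$ as well. Hence
\[
J_2\lesssim\int_0^{b_1}\Big[\min\Big(\frac\eps\beta,\sqrt{\frac\eps\beta}\Big)
+\frac{\eps}{\sqrt\beta}\Big]d\beta\lesssim\eta .
\]
It follows that $J\lesssim\eta$.

\smallskip\noindent{\it Step 5: removing (\ref{boot}).}
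By (\ref{W}) with $\ell=1$, and by (\ref{dec}),
\[
|(\log Z)_{uv}|\lesssim\eps+T_{uv}+\sqrt{T_{uu}T_{vv}} .
\]
Steps 1, 3 and 4 now give (\ref{key}). Since $Z=1$ on the outer edges, it
follows that $|\log Z|\lesssim\eta$ on $\Pi$. For small $\eps_0$ this is
strictly stronger than (\ref{boot}). The same argument applies to each
rectangle $[0,sa_1]\times[0,sb_1]$ with $0<s\le1$. The set of $s$ for which
(\ref{boot}) holds on that rectangle is therefore open and closed. It contains
all small $s$, and so it contains $s=1$. \done

\subsection{Almost symmetries}

The usual candidate for an almost Killing vector is the Kodama vector
$K=\frac12(Q\partial_u+P\partial_v)$ \cite{Kod}. The only non-zero components
of ${\cal L}_Kg$ are $({\cal L}_Kg)_{uu}=-8\pi rT_{uu}$ and
$({\cal L}_Kg)_{vv}=8\pi rT_{vv}$. This is an exact counterpart of the
pointwise statement in \cite{GE2}, but under (H) these components need not be
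small. We construct instead coordinates whose time translations are almost
isometries. The difficulty is that errors must not accumulate over long times.

\begin{lemma}\label{coord}
Let (H) hold on a region $D$ visible from a curve $\Gamma$ on which $r=2$.
There are null coordinates $U<0<V$ on $D$ such that $Z=e^{O(\eta)}$ on the
inner side of $\Gamma$, while on $\Gamma$
\be
-UV=e^2,\quad P=Ve^{O(\eta)},\quad Q=-Ue^{O(\eta)}. \label{onG}
\ee
\end{lemma}

\pf Start with $u=v$ on $\Gamma$. Since $r$ is constant there, $P=Q$ on
$\Gamma$, and we choose the parameter along $\Gamma$ so that $P=Q=2$. On the
inner side $u\ge v$, define
\[
E(u,v)=\log(4Z)-2-(v-u)/2 .
\]
This vanishes for the Schwarzschild metric.

Suppose first that $u-v\le1$. Since $Q\ge2$ and $f\le f_0$, we have
$-(\log Y)_u=f/(f_0Q)\le1/2$. So $Y\ge e^{3/2}$ and $y\ge e^{-1/2}$.
Lemma~\ref{red} then gives $P,Q=2+O(\eps)$, and also $f/f_0=1+O(\eps)$. Hence
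$\log Y=2+(v-u)/2+O(\eps)$ and, by (\ref{YZ}), $4Z=Ye^{O(\eps)}$. Thus
\be
E(u,v)=O(\eps)\qquad(0\le u-v\le1). \label{E1}
\ee
Next let $(u,v)\in D$ and $v\le t\le u$. The rectangle $[t,u]\times[v,t]$ lies
in $D$ and has its outer corner on $\Gamma$. By Proposition~\ref{prop} and
(\ref{E1}),
\be
E(u,v)=E(u,t)+E(t,v)+O(\eta). \label{E2}
\ee

We claim that there is a smooth function $\theta$ on $\mathbb R$ with
\be
|\theta'|\lesssim\eta,\qquad E(u,v)=\theta(u)-\theta(v)+O(\eta). \label{theta}
\ee
For integers $j<l$, call $[j,l]$ admissible if $(l,j)\in D$ or $l=j+1$. For the
unit intervals with $(l,j)\notin D$, put $E(l,j)=0$. Integer subintervals of
admissible intervals are admissible, and (\ref{E2}) applies to them.

Set $t_0=0$ and $\theta(0)=0$. For $n\ge0$, let $t_{n+1}$ be the largest $l$
for which $[t_n,l]$ is admissible. If there is no largest, put
$t_{n+1}=\infty$ and stop. For integers $t_n<l\le t_{n+1}$ define
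\[
\theta(l)=\theta(t_n)+E(l,t_n).
\]
Define $t_{-1},t_{-2},\dots$ and $\theta$ on the negative integers by the
mirror construction.

By (\ref{E2}), $E(l,j)=\theta(l)-\theta(j)+O(\eta)$ whenever $[j,l]$ lies in a
single block $[t_n,t_{n+1}]$. By maximality, the interior of an admissible
interval contains at most one $t_n$ with $n\ge0$, and at most one with $n\le0$.
So it splits into at most three pieces, each in a single block. The same
formula therefore holds for every admissible interval. In particular
$\theta(j+1)-\theta(j)=O(\eta)$, by (\ref{E1}), and we can interpolate $\theta$
smoothly with $|\theta'|\lesssim\eta$. Using (\ref{E1}) and (\ref{E2}) to remove
the fractional end pieces of $[v,u]$, we obtain (\ref{theta}).

Now put $\tilde u=u-2\theta(u)$ and $\tilde v=v-2\theta(v)$. In these
coordinates $P,Q=2e^{O(\eta)}$ on $\Gamma$, and on the inner side
\[
\log(4Z)=2+(\tilde v-\tilde u)/2+O(\eta).
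\]
Define $U,V$ from $\tilde u,\tilde v$ by (\ref{static}). The lemma follows from
(\ref{gauge}). \done

\subsection{The Main Result}

\begin{theorem}\label{main}
There are absolute constants $\eps_0$ and $C$ with the following property. Let
$D$ be a spherically symmetric region visible from $\Gamma$. Suppose that on $D$
the dominant energy condition holds and $M\le m\le(1+\eps)M$, where $M>0$ and
$0<\eps\le\eps_0$.
\begin{itemize}
\item[(a)] If $r=4M$ on $\Gamma$, then on all of $D$ the metric is
$C\eps\log(1/\eps)$-close to an exterior Schwarzschild metric of mass $M$.
\item[(b)] If $r\ge R\ge4M$ on $\Gamma$, and $D$ lies on the outer side of
$\Gamma$, then the same holds with the error $C\eps M/R$.
\end{itemize}
\end{theorem}

\pf (a) Take the coordinates of Lemma~\ref{coord}. Let $g_0$ be the metric
(\ref{Kruskal}), so that $Z_0=1$ and $Y_0=-UV$. On $\Gamma$ we have $Y_0=Y$.

Follow an outgoing ray from $\Gamma$ back into the inner side, and let
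$Q_\Gamma$ be the value of $Q$ where it crosses $\Gamma$. By (\ref{YZ}) and
(\ref{onG}),
\[
\frac{dY_0}{dY}=\frac{-U}{ZQ}=e^{O(\eta)}\,\frac{Q_\Gamma}{Q}.
\]
Lemma~\ref{red} bounds the last ratio between $\max(0,1-\eps/y)$ and $1$. Hence
\be
|Y_0-Y|\lesssim\eta+\int_0^1\min(1,\eps/y)\,dy\lesssim\eta . \label{Ycomp}
\ee
So $r_0=r+O(\eta)$, and
\[
\frac{\Omega^2}{\Omega_0^2}=Z\,\frac{r_0e^{r_0}}{re^r}=e^{O(\eta)} .
\]

On the outer side use the coordinates $\tilde u,\tilde v$. By Lemma~\ref{red},
$P,Q=2e^{O(\eta)}$ there. Lemma~\ref{far}, with outgoing rays from $\Gamma$ as
the paths, completes the proof.

(b) Each ray meets $\Gamma$ once, so we may choose $u,v$ with
$r_v=-r_u=f_0(r)/2$ on $\Gamma$. Then $r_*(r)-(v-u)/2$ is constant on $\Gamma$,
and we can arrange that $r_0=r$ there. Also $P=Q=2f/f_0=2+O(\eps/R)$ on
$\Gamma$. By Lemma~\ref{red}, $P,Q=2+O(\eps/R)$ on $D$, and Lemma~\ref{far}
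applies. \done

The theorem makes precise the statement that the spacetime is almost static.
Let $\phi_\tau$ be the flow of the static Killing vector of $g_0$, which is
timelike for $g$ as well. Since $\phi_\tau^*g_0=g_0$, in case (a) the metrics
$\phi_\tau^*g$ and $g$ are $2C\eta$-close wherever both are defined. This holds
for every $\tau$, however large.

Hypothesis (H) need not be assumed at all times. For a black hole it follows
from a condition on the initial data, and the conclusion then extends back to
the initial slice.

\begin{theorem}\label{cauchy}
Let $\Sigma$ be the part of a spherically symmetric, asymptotically flat
spacelike slice outside a marginally trapped sphere of radius $2M$. Suppose that
$r_u<0<r_v$ on $\Sigma$, and that the ADM mass is at most $(1+\eps)M$, with
$0<\eps\le\eps_0$. Suppose that the dominant energy condition holds in the
future domain of dependence of $\Sigma$. Let $\Gamma$ be the curve $r=4M$ that
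starts on $\Sigma$. Then on the part of this domain in $J^-(\Gamma)$, the metric
is $C\eps\log(1/\eps)$-close to a Kruskal metric of mass $M$.
\end{theorem}

\pf We first check (H) and (\ref{signs}) by the usual monotonicity argument
\cite{Hay,Daf}. By (\ref{mass}), $m$ increases outward along $\Sigma$ from $M$
to the ADM mass. By (\ref{ray}), $P>0$ in the whole domain. Along an ingoing ray
from $\Sigma$, $m$ decreases while $Q>0$. So $f$, and hence $Q$, cannot vanish
while $r\ge2$. In particular $\Gamma$ is timelike. An outgoing ray that meets
$J^-(\Gamma)$ either starts in $r\ge2$ or crosses $\Gamma$, so by (\ref{ray}) it
has $Q>0$ throughout. Integrating (\ref{mass}) back to $\Sigma$ along the two
rays through a point now gives (H).

Theorem~\ref{main}(a) applies to $D=J^+(\Gamma)\cap J^-(\Gamma)$. The remaining
points lie on ingoing rays that leave $\Sigma$ inside $\Gamma$, or on outgoing
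rays that leave $\Sigma$ outside $\Gamma$. Extend $V$ to the first family by
requiring $Z=1$ on $\Sigma$. Extend $\tilde u$ to the second family by requiring
$Q=2$ on $\Sigma$. The derivatives of $V$ and $\tilde u$ jump by factors
$e^{O(\eta)}$ at the junctions, and we smooth the jumps at the cost of similar
factors.

Let $p$ lie on a ray of the first family, which leaves $\Sigma$ at $q$. Take
the rectangle with past corner $q$, inner corner $p$ and outer corner on
$\Gamma$. Its outer and future corners lie in $D$, so $Z=e^{O(\eta)}$ at three
of its corners. By Proposition~\ref{prop} the same is true at $p$. The proof of
(\ref{Ycomp}) now applies unchanged. Here $Y_0$ may be slightly negative, which
the Kruskal metric allows.

On the second family, Lemma~\ref{red} gives $P,Q=2e^{O(\eta)}$. We apply
Lemma~\ref{far} to paths that start at $\Gamma\cap\Sigma$, run outward along
$\Sigma$, and then follow an outgoing ray. \done

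If every ingoing ray reaches the event horizon at a radius below $4M$, the
region in Theorem~\ref{cauchy} contains the whole domain of outer communications
to the future of $\Sigma$. For the matter models treated in \cite{Daf} this is
the case, because the horizon radius is at most twice the final Bondi mass.

\section{Limits of the result}

We now show that the rate, the energy condition and the domain in
Theorem~\ref{main}(a) are all needed. In each example $g_0$ is any vacuum metric
of the form (\ref{metric}) on the same region. Its mass $\ell/2$ is an arbitrary
real constant.

\begin{theorem}\label{sharp}
There is an absolute constant $c>0$ such that, for every small $\eps$, each of
the following exists.
\begin{itemize}
\item[(a)] A region that satisfies the hypotheses of Theorem~\ref{main}(a), but
is not $c\,\eps\log(1/\eps)$-close to any vacuum metric.
\item[(b)] A region that satisfies those hypotheses with the weak and strong
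energy conditions in place of the dominant one, but is not $\delta$-close to any
vacuum metric for any finite $\delta$.
\item[(c)] A region that satisfies (H) and crosses the horizon, every event of
which receives a signal from $r=4M$, but which is not $c$-close to any vacuum
metric.
\end{itemize}
\end{theorem}

\subsection{The logarithm}

For (a) we take the static massless scalar field solution of Fisher and of
Janis, Newman and Winicour \cite{Fis,JNW}. With $F=1-1/z$ and a small $k>0$,
\[
\Omega^2=F^{1-2k},\qquad r=zF^k,\qquad\frac{dz}{ds}=\Omega^2,
\]
where $s=(v-u)/2$. Equations (\ref{PQ}) and (\ref{ray})--(\ref{Ouv}) give
\begin{gather*}
2m=F^k\Big(1-2k-\frac{k^2}{z-1}\Big),\qquad T_{uv}=0,\\
T_{uu}=T_{vv}=-\tfrac12\Omega^2p_\perp=\frac{k(1-k)}{16\pi r^4}.
\end{gather*}
The dominant energy condition holds. Let $D$ be the region $z\ge1+k$, and put
$L=\log(1/k)$. On $D$ the function $2m$ increases from
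$2M=(1-3k)[k/(1+k)]^k$ to $1-2k$. So (H) holds with $\eps=kL(1+o(1))$ as
$k\to0$, and every small $\eps$ occurs. We do not rescale to $2M=1$ here, but
note that $2m=1+O(\eps)$. The region is visible from $r=4M$.

For $1+k\le z\le2$ we have $r\asymp1$ and
\[
(z-1)/2\le dz/ds\le2(z-1).
\]
Let $\Pi_h$ be a square of side $h$ with outer corner at $z=2$. The last bounds
show that $\Pi_h\subset D$ for $h\le L/2$. They also show that
$\iint_{\Pi_h}\Omega^2\,du\,dv\asymp1$ for $1\le h\le L/2$.

Suppose that $g$ is $\delta$-close to $g_0$, with $\delta$ below a small absolute
constant. By (\ref{W}), $[W_\ell]_{\Pi_h}=0$ for $g_0$. The corner values of
$W_\ell$ for $g$ and $g_0$ differ by $O((1+|\ell|)\delta)$. Applying (\ref{W})
to $g$, we get
\[
\bigg|\iint_{\Pi_h}\!\Big[\frac{(\ell-2m)\Omega^2}{4r^2}
+\frac{\ell k(1-k)}{2r^4}\Big]\bigg|\lesssim(1+|\ell|)\delta .
\]
With $h=1$ this gives $\ell=1+O(\delta+\eps)$. With $h=L/2$ it then gives
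$kL^2\lesssim\delta+\eps$. Since $kL^2\asymp\eps\log(1/\eps)$, we conclude that
$\delta\gtrsim\eps\log(1/\eps)$ for small $\eps$. This proves (a).

\subsection{The energy condition}

For (b) we use a static throat, similar to the necks in \cite{LS}. On $r>1$ take
$g=-f\,dt^2+dr^2/f+r^2d\sigma^2$ with
\[
2m(r)=1+\eps\big(1-e^{-(r-1)/\eps}\big).
\]
The density and pressures are $\rho=-p_r=m'/4\pi r^2\ge0$ and
$p_\perp=-m''/8\pi r\ge0$. So the weak and strong energy conditions hold. Also
$1\le2m\le1+\eps$, and the region is visible from $r=2$.

The function $f$ is positive for $r>1$ and has a double zero at $r=1$. Let $s$
be the tortoise coordinate, and put $u=t-s$, $v=t+s$. Then $\Omega^2=f$, and
$s^2\Omega^2$ tends to a positive constant as $s\to-\infty$. For a square $\Pi_h$
of side $h$ with outer corner at $r=2$, it follows that
$|[\log\Omega^2]_{\Pi_h}|$ grows like $2\log h$.

For a vacuum metric at finite distance $\delta$, on the other hand,
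$[\log\Omega_0^2]_{\Pi_h}$ is bounded in $h$. It vanishes when $\ell=0$, by
(\ref{Ouv}). Otherwise it equals $-[\log r_0+r_0/\ell]_{\Pi_h}$, by (\ref{W}),
and $e^{-\delta}\le r_0\le2e^\delta$. This contradicts (\ref{close}) and proves
(b).

\subsection{The interior}

For (c) we smooth out a spherical null shell lying on the horizon, of the kind
studied by Dray and 't Hooft \cite{DtH}. Let $\kappa=\eps/(1+\eps)$. Choose a
smooth convex function $\varphi$ with $\varphi(U)=\max(U,0)$ for $|U|\ge\kappa$.
Define the metric by
\[
Z=1,\qquad Y=-UV-\varphi(U)
\]
on the region $1\le V\le2$, $\frac12\le r\le2-2\kappa$. By (\ref{YZ}),
$P=V+\varphi'$ and $Q=-U$, and
\[
n\equiv1-2m=e^{-r}(\varphi-U\varphi')\in[0,\kappa].
\]
Equations (\ref{ray}), (\ref{mass}) and (\ref{W}) give $T_{UU}\ge0$, $T_{VV}=0$
and
\[
T_{UV}=\frac{n\Omega^2}{16\pi r^2},\qquad\Omega^2p_\perp=rT_{UV}.
\]
So the matter is null dust plus a component with $\rho=-p_r\ge p_\perp\ge0$.
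Hypothesis (H) holds with $2M=1-\kappa$. Each event lies on an ingoing ray from
$r=4M$.

On the ray $V=1$ let $\lambda=\int\Omega^2dU$, so that $dr/d\lambda=-P/4$. Here
$P=1$ for $U\le-\kappa$ and $P=2$ for $U\ge\kappa$. The three points
$r=\frac32,1,\frac12$ are therefore separated by the $\lambda$-intervals
$2+O(\kappa)$ and $1+O(\kappa)$.

In a vacuum metric $P_0$ is constant along the ray, so $r_0$ is an affine
function of $\lambda_0=\int\Omega_0^2dU$. The ratio of the two steps in $r_0$
then equals the ratio of the two steps in $\lambda_0$. If the metrics are
$\delta$-close with $\delta$ small, the first ratio is $1+O(\delta)$ and the
second is $2+O(\delta+\kappa)$. This is impossible, which proves (c).

\section{Comments on stars and black holes}

For the Sun, idealised as spherical, take $\Gamma$ to be the solar surface and
use Theorem~\ref{main}(b). Here $M/R\approx2\times10^{-6}$. The Sun loses about
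$10^{-13}$ of its mass per year in light and wind. Over $5\times10^9$ years at
this rate, $\eps\approx5\times10^{-4}$ and $\eps M/R\approx10^{-9}$. Up to the
constant $C$, which we have not optimised, one Schwarzschild metric then
describes the exterior to this accuracy for the whole period. Dense ejected
shells do not affect the bound, since only their mass enters.

For a black hole, matter of very small mass can cause an arbitrarily large red
shift if it passes close enough to the horizon. Theorem~\ref{main}(a) shows that
this cannot distort the exterior metric by more than $O(\eta)$. The reason can
be seen in (\ref{Ycomp}): the large changes in $P$ and $Q$ are confined to a
layer across which $r$ changes by only $O(\eps M)$. Theorem~\ref{sharp}(c) shows
that the same matter can change the interior by an amount of order one.

\section{Conclusion}

In spherical symmetry, the dominant energy condition and a small exterior mass
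imply a global almost Birkhoff theorem. It holds up to the horizon, with the
optimal error $\eps\log(1/\eps)$, and for a black hole its mass hypothesis can be
checked on one initial slice.

The estimate concerns the metric itself, since (H) places no pointwise bound on
the curvature. The optimality statements refer to comparisons that preserve the
spheres and the radial light rays, as in (\ref{close}). We have not considered
departures from spherical symmetry, for which the monotonicity of the mass used
here would need a substitute.

\end{document}
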